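# The $N^{-2}$ threshold for relaxation of weakly anharmonic oscillator chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a pinned chain of $N$ oscillators with Langevin baths at its ends, whose potentials differ from harmonic ones by terms with second derivative at most $\varepsilon$. Convergence to the steady state at the harmonic rate $N^{-3}$ was known for $\varepsilon\lesssim N^{-3}$. We prove it, in Wasserstein distance, for $\varepsilon\lesssim N^{-2}(\log N)^{-8}$ at arbitrary bath temperatures, and for $\varepsilon\lesssim N^{-2}$ at equal temperatures. The exponent $2$ is optimal: for $\varepsilon\gg N^{-2}\log^2N$, no bound with polynomial rate and prefactor holds over this class.

## 1. Introduction

Fix $a,c,\gamma>0$ and $0<T_-\le T_+$. Let $N\ge3$ and $T_L,T_R\in[T_-,T_+]$. Put $(Sq)_x=q_{x-1}+q_{x+1}$ with $q_0=q_{N+1}=0$, and $B=(a+2c)I-cS$. The Hamiltonian is
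$$H=\tfrac12|p|^2+\tfrac12q\cdot Bq+\Phi(q),\qquad \Phi(q)=\sum_{x=1}^NU_x(q_x)+\sum_{x=1}^{N-1}V_x(q_{x+1}-q_x).$$
We assume only that $U_x,V_x\in C^2(\mathbb R)$ and $|U_x''|,|V_x''|\le\varepsilon$.

Let $e=(e_1,e_N)\in\mathbb R^{N\times2}$, $E=\binom0e$ and $\Gamma=\gamma ee^T$, and set
$$A_0=\begin{pmatrix}0&I\\-B&0\end{pmatrix},\qquad A=A_0-\gamma EE^T,\qquad\sigma=E\operatorname{diag}\big(\sqrt{2\gamma T_L},\sqrt{2\gamma T_R}\big).$$
The state $z=(q,p)$ solves
$$dz=b(z)\,dt+\sigma\,dW,\qquad b(z)=Az+\mathsf n(z),\qquad \mathsf n(z)=(0,-\nabla\Phi(q)).\tag{1.1}$$
We write $\nu P_t$ for its law at time $t$ when $z_0\sim\nu$, and $W_1,W_2$ for the Euclidean Wasserstein distances.

### Previous results

- Menegaki [1] proved $W_2(\nu P_t,\nu'P_t)\le CN^{3/2}e^{-\kappa t/N^3}W_2(\nu,\nu')$ for site-independent potentials. The hypothesis is $\varepsilon\lesssim N^{-6}$ in the 2019 preprint and $\varepsilon\lesssim N^{-9/2}$ in the published version.
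- Becker and Menegaki [2] showed that the spectral gap of the homogeneous harmonic chain has order exactly $N^{-3}$.
- The best result I know of is due to Lu [3]. For nearest-neighbour perturbations with Hessian at most $\kappa N^{-3}$, he proves a dimension-free logarithmic Sobolev inequality for the steady state. With an additional third-derivative bound he obtains entropy decay at rate $N^{-3}$. In the same range, his estimate $\|e^{tA}\|\le Ce^{-\kappa t/N^3}$ and Grönwall's lemma give Menegaki's inequality with a constant prefactor.

In [1] and [3], the perturbation must be smaller than the harmonic spectral gap.

### New results

We allow perturbations almost $N$ times larger than that gap. Throughout, $C$ (large), $\kappa$ (small) and the constants in $\lesssim,\asymp$ are positive and depend only on $a,c,\gamma,T_\pm$.

**Theorem 1.** *There is $\kappa_*>0$, depending only on $a,c,\gamma,T_\pm$, with the following property. If*
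$$\varepsilon N^2\big(1+|T_L-T_R|\log^8N\big)\le\kappa_*,\tag{1.2}$$
*then (1.1) has a unique invariant probability measure $\mu$, and $\mu$ has finite second moment. For every $\nu$ with finite second moment and every $t\ge0$,*
$$W_1(\nu P_t,\mu)\le CN^{1/2}e^{-\kappa t/N^3}\big(1+W_2(\nu,\mu)\big),\tag{1.3}$$
$$W_2(\nu P_t,\mu)\le CN^{4/3}e^{-\kappa t/N^3}\big(1+W_2(\nu,\mu)\big).\tag{1.4}$$
*If $T_L=T_R$, then moreover $W_2(\nu P_t,\mu)\le CN^{1/2}e^{-\kappa t/N^3}W_2(\nu,\mu)$.*

**Theorem 2.** *Let $CN^{-2}\le\varepsilon\le a/2$ and fix the temperatures. Let $K\ge1$ and $\lambda>0$. Suppose that every chain with $V_x=0$ and $U_x=U$, where $U$ is smooth and $|U''|\le\varepsilon$, has an invariant law $\mu$ with finite second moment such that*
$$W_2(\nu P_t,\mu)\le Ke^{-\lambda t}\big(1+W_2(\nu,\mu)\big)\quad\text{for all }\nu,t.$$
*Then $\lambda\le CN^{-3}e^{-\kappa N\sqrt\varepsilon}\log(2K)$.*

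If $K$ is polynomial in $N$ and $\varepsilon N^2/\log^2N\to\infty$, then $\lambda$ decays faster than every power of $N$. The two theorems therefore determine the admissible size of the Hessian up to logarithms, even within the site-independent class of [1].

Theorem 1 concerns convergence to $\mu$. We do not claim contraction between two arbitrary laws, or a logarithmic Sobolev inequality for $\mu$, in the larger range.

### Method

The slowest modes are damped at rate $N^{-3}$, but their frequencies are $N^{-2}$ apart. A boundary feedback can therefore stabilise them at rate $N^{-2}$ (§3). In §4 we build a diffusion with an explicit log-concave invariant law, whose drift differs little from $b$ on the slow modes. The remaining difference averages out in time (§5). We couple the two diffusions by feedback and pay for the feedback in relative entropy (§6). A small additive error remains, and §7 removes it.

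Several general ideas are borrowed: the multiplier method [4], asymptotic coupling [5], entropies relaxed by a transport cost [6, 7], and the use of optimal transport in hypocoercivity [8]. Theorem 2 uses the localised-mode mechanism of [2].

## 2. Preliminaries

Until §8 we assume (1.2), with $\kappa_*$ chosen last. Put
$$L=\log N,\qquad T=\tfrac12(T_L+T_R),\qquad\delta=|T_L-T_R|,\qquad\mathfrak d=\delta^2\varepsilon^2N^4L^{15}\le\kappa_*^2.$$

**Modes.** Let $\theta_k=\pi k/(N+1)$, $\omega(\theta)=(a+2c-2c\cos\theta)^{1/2}$, $\omega_k=\omega(\theta_k)$, $v_k=\sin\theta_k$, and
$$\varphi_k(x)=\sqrt{\tfrac2{N+1}}\sin\theta_kx,\qquad\psi_k(x)=\sqrt{\tfrac2{N+1}}\cos\theta_kx.$$
The vectors $\varphi_1,\dots,\varphi_N$ are orthonormal, $B\varphi_k=\omega_k^2\varphi_k$, and $\sum_{k=1}^N(\psi_k\cdot q)^2\lesssim|q|^2$.

Let $v=(I-S^2/4)^{1/2}$, so that $v\varphi_k=v_k\varphi_k$, $\|v\|\le1$ and $\|v^{-1}\|\lesssim N$. On $\mathbb R^{2N}$, $v$ acts on both components. Concavity of the sine gives
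$$|\omega_j^2-\omega_k^2|=4c\sin\tfrac{\theta_j+\theta_k}2\,\big|\sin\tfrac{\theta_j-\theta_k}2\big|\gtrsim(v_j+v_k)\frac{|j-k|}N.\tag{2.1}$$

In the energy norm $\|z\|_B^2=q\cdot Bq+|p|^2\asymp|z|^2$, the matrix $A_0$ is skew-adjoint and $e^{tA}$ is a contraction. Synchronous coupling therefore gives
$$W_i(\nu P_t,\nu'P_t)\le Ce^{C\varepsilon t}W_i(\nu,\nu'),\qquad i=1,2.\tag{2.2}$$

**The harmonic process.** Since $\varphi_k(1)\neq0$ for every $k$, the matrix $A$ is stable. Let $g=(g^q,g^p)$ be the stationary solution of $dg=Ag\,dt+\sigma dW$, and let $\rho_0=\mathcal N(0,\Sigma)$ be its one-time law. The covariance $\Sigma$ is monotone in the temperatures. Hence it lies between $T_-\operatorname{diag}(B^{-1},I)$ and $T_+\operatorname{diag}(B^{-1},I)$, and $\Sigma\asymp I$.

**Centering.** Translate $q$ by the minimiser of the uniformly convex function $\frac12q\cdot Bq+\mathbb E\Phi(q+g^q)$. Then subtract a linear function from each potential so that
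$$\mathbb EU_x'(g^q_x)=0,\qquad\mathbb EV_x'(g^q_{x+1}-g^q_x)=0.$$
The first-order condition for the minimiser says that the linear terms cancel in $H$. So this normalisation loses no generality.

Define
$$J=\mathbb E\nabla^2\Phi(g^q),\qquad\xi(q)=\nabla\Phi(q)-Jq.$$
Then $\|J\|\lesssim\varepsilon$, and $\xi$ is $C\varepsilon$-Lipschitz. The vectors $\nabla\Phi(g^q)$ and $\xi(g^q)$ are centered. By the Gaussian Poincaré inequality their covariances are at most $C\varepsilon^2I$. By Gaussian integration by parts, each site term and each bond term of $\xi(g^q)$ has vanishing Hermite coefficients of orders $0$ and $1$.

**Standard entropy facts.** Write $\operatorname{Ent}(\cdot|\cdot)$ for relative entropy.

**(E1)** Let $\rho\propto e^{-\Psi}$ with $\nabla^2\Psi\ge mI$, $m>0$. Then
$$\tfrac m2W_2^2(\nu,\rho)\le\operatorname{Ent}(\nu|\rho)\le\tfrac1{2m}\int\big|\nabla\log\tfrac{d\nu}{d\rho}\big|^2d\nu,$$
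and $\operatorname{Ent}(\cdot|\rho)$ is convex along $W_2$-geodesics. These results are due to Bakry–Émery, Otto–Villani and McCann; see [9].

**(E2)** Let $\tilde P_t$ be the semigroup of a diffusion with globally Lipschitz drift $\tilde b$ and noise $\sigma dW$. If $dy=\tilde b(y)dt+\sigma(dW-h\,dt)$ with $h$ adapted, then for every probability measure $\beta$,
$$\operatorname{Ent}(\operatorname{Law}y_t\,|\,\beta\tilde P_t)\le\operatorname{Ent}(\operatorname{Law}y_0\,|\,\beta)+\tfrac12\mathbb E\int_0^t|h|^2.$$
This is the Girsanov entropy bound [10], combined with the chain rule and data processing.

## 3. A robust boundary feedback

**Lemma 3.** *Let $1/N\le\lambda\le2$ and $\dot w=(A_0-\lambda)w+Ek+F$. Then*
$$\int_0^t|E^Tw|^2\lesssim|w_0|^2+\int_0^t|k|^2+\lambda^{-1}\int_0^t|F|^2.$$

*Proof.* Let $\operatorname{Re}s=\lambda$ and $\mathcal R=(s-A_0)^{-1}$. Then $E^T\mathcal RE=s\,e^T(s^2+B)^{-1}e$. Choose $r=e^{-\varkappa+i\theta}$ with $\varkappa>0$ and $c(r+r^{-1})=s^2+a+2c$. We have
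$$\big((s^2+B)^{-1}e_1\big)_x=\frac{r^x-r^{2N+2-x}}{c(1-r^{2N+2})}.$$
Moreover,
$$2c(e^\varkappa-1)\ge c|r+r^{-1}-2\cos\theta|=|s-i\omega(\theta)|\,|s+i\omega(\theta)|\ge\lambda\sqrt a,$$
so $\varkappa\gtrsim1/N$. Also $|r|\lesssim(1+|s|^2)^{-1}$. With reflection symmetry this gives $\|E^T\mathcal RE\|\lesssim1$.

In the energy inner product, $\mathcal R+\mathcal R^*=2\lambda\mathcal R\mathcal R^*$. Hence $\|E^T\mathcal R\|^2\lesssim1/\lambda$. Plancherel's theorem proves the lemma when $w_0=0$. For general $w_0$, start from $0$ at time $-1/\lambda$ and use the forcing $\lambda e^{t(A_0-\lambda)}w_0$ on $[-1/\lambda,0]$. ∎

From now on $\tau=N^{3/2}$.

**Lemma 4.** *There are a quadratic form $Q(w)\asymp w\cdot v^{-1}w$, a linear map $\mathcal K:\mathbb R^{2N}\to\mathbb R^2$, a constant $\kappa_0>0$, and a number $\eta\asymp N^{-1/2}$ with $\eta\le1$, such that the following holds. If*
$$\dot w=Aw+\sigma\mathcal Kw+F_0+F_1,\qquad|F_1|\le\kappa_0N^{-2}|w|,$$
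*then*
$$(1+\eta)Q(w_\tau)+\int_0^\tau\Big(|\mathcal Kw|^2+\frac{|w|^2}N\Big)\le Q(w_0)+CN\int_0^\tau|v^{-1}F_0|^2.\tag{3.1}$$

*Proof.* Define the antisymmetric matrix $\Lambda$ by
$$(\Lambda q)_x=(x-\tfrac N2)q_{x+1}-(x-1-\tfrac N2)q_{x-1}.$$
Direct multiplication gives
$$\Lambda B-B\Lambda=c(N+1)ee^T-4cv^2.$$
Since $\sum_x(q_{x+1}-q_{x-1})^2\le4|q|^2-|Sq|^2=4|vq|^2$, we have $|\Lambda q|\lesssim N|vq|$. Put
$$\Lambda_0=\frac1N\Big(\Lambda-\frac{c\,v^2}{a+4c}\Big),\qquad\Pi_1=\begin{pmatrix}0&\Lambda_0\\\Lambda_0^T&0\end{pmatrix},\qquad\Pi=C_0\begin{pmatrix}B^{-1}v&0\\0&v\end{pmatrix}+\Pi_1.$$
Then $\Pi_1^2\le Cv^2$, so $\pm\Pi_1\le Cv$ by operator monotonicity of the square root. For a large constant $C_0$, it follows that $\Pi\asymp v$ as quadratic forms and that $|\Pi y|\asymp|vy|$. Furthermore,
$$A_0\Pi+\Pi A_0^T=\operatorname{diag}\big(\Lambda_0+\Lambda_0^T,\,-B\Lambda_0-\Lambda_0^TB\big)\le2cEE^T-\kappa v^2/N.$$

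Set $Q_0(w)=w\cdot\Pi^{-1}w$ and $k=-2cE^T\Pi^{-1}w$. Define $\mathcal K$ by $\sigma\mathcal Kw=E(k+\gamma E^Tw)$. With $F=F_0+F_1$, the equation becomes $\dot w=A_0w+Ek+F$, and
$$\tfrac d{dt}Q_0(w)\le-\kappa\big(|k|^2+|w|^2/N\big)+C|w|\,|v^{-1}F|.$$
Since $|v^{-1}F_1|\lesssim\kappa_0|w|/N$, for small $\kappa_0$ we obtain
$$\tfrac d{dt}Q_0(w)+\kappa\big(|k|^2+|w|^2/N\big)\le CN|v^{-1}F_0|^2.\tag{3.2}$$

Write $\mathcal I=\int_0^\tau(|k|^2+|w|^2/N)$ and $\mathcal J=N\int_0^\tau|v^{-1}F_0|^2$. Integrating (3.2) gives
$$Q_0(w_\tau)+\kappa\mathcal I\le Q_0(w_0)+C\mathcal J.\tag{3.3}$$
It also gives $Q_0(w_\tau)\lesssim N|w_t|^2+\mathcal J$ for every $t\le\tau$. Averaging over $t$ yields $N^{-1/2}Q_0(w_\tau)\lesssim\mathcal I+\mathcal J$.

The energy identity gives
$$|w_0|^2\lesssim\frac1N\int_0^N|w|^2+\int_0^N\big(|E^Tw||k|+|w||F|\big).$$
Apply Lemma 3 with $\lambda=1/N$ and forcing $F+w/N$, insert this bound, and use Young's inequality. The result is $\int_0^\tau|E^Tw|^2\lesssim\mathcal I+\mathcal J$. Therefore
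$$N^{-1/2}Q_0(w_\tau)+\int_0^\tau\big(|\mathcal Kw|^2+|w|^2/N\big)\lesssim\mathcal I+\mathcal J.$$
Combine this with (3.3), and let $Q$ be a large constant multiple of $Q_0$. ∎

## 4. A reference diffusion with an explicit steady state

**Proposition 5.** *There are a probability measure $\rho\propto e^{-\Psi}$ and a globally Lipschitz drift $\tilde b$ such that $\nabla^2\Psi\asymp I$, $W_2(\rho,\rho_0)\lesssim\varepsilon N$, and $\rho$ is invariant for $dz=\tilde b(z)dt+\sigma dW$. Moreover,*
$$b(z)-\tilde b(z)=u(z)+u_1(z)+ERz,\qquad u(z)=\sum_{k=1}^Nc_k\,\big(\psi_k\cdot\xi(q)\big)\,(\varphi_k,0),$$
*where:*

- *$|c_k|\lesssim\delta v_k$;*
- *$v^{-1}u$ and $v^{-1}u_1$ are $C\delta\varepsilon$-Lipschitz;*
- *$\mathbb E|v^{-1}u_1(g)|^2\lesssim\delta^2\varepsilon^2$;*
- *the matrix $R$ satisfies $\|R\|_{HS}\lesssim\delta\varepsilon\sqrt NL$.*

*In particular, $\tilde b=b$ when $\delta=0$.*

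*Proof.* **Step 1: the harmonic covariance.** We use the solution of Rieder–Lebowitz–Lieb and Nakazawa [11, 12]. Let $\Delta=(T_L-T_R)/2$ and $2\cosh\alpha=2+a/c+c/\gamma^2$, with $\alpha>0$. Let $(s_n)_{n\in\mathbb Z}$ be the odd sequence with
$$s_n=\frac\Delta\gamma\,\frac{\sinh(N-n)\alpha}{\sinh N\alpha}\quad(1\le n\le N),\qquad s_n=0\quad(n>N).$$
For $1\le n\le N+1$ put $h_n=(\gamma/c)s_{n-1}$ and $h_{2N+2-n}=-h_n$. Define
$$Z_{xy}=s_{y-x},\qquad Y_{xy}=h_{x+y},\qquad X_{xy}=(a+2c)h_{x+y}-ch_{x+y-1}-ch_{x+y+1}.$$
Then
$$\Sigma=T\operatorname{diag}(B^{-1},I)+G,\qquad G=\begin{pmatrix}Y&Z\\Z^T&X\end{pmatrix}.$$
Indeed, the equation $A\Sigma+\Sigma A^T=-\sigma\sigma^T$ reduces to $Z^T=-Z$ and
$$X=YB+Z\Gamma,\qquad ZB-BZ+2\gamma\Delta(e_1e_1^T-e_Ne_N^T)=\Gamma X+X\Gamma.$$
These follow by substitution, using $X_{1y}=\Delta\mathbf 1_{y=1}-(c/\gamma)s_y$.

Let $d(x)=\min(x,N+1-x)$. Then $|X_{xy}|+|Y_{xy}|\lesssim\delta e^{-\alpha(d(x)+d(y))}$. Also $|\sin\theta_kx|\le d(x)v_k$, so $|v^{-1}e_x|\le\sqrt2\,d(x)$. Hence
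$$\|v^{-1}X\|_{HS}+\|v^{-1}Y\|_{HS}\lesssim\delta.\tag{4.1}$$

Put $\zeta_k=2\sum_{n\ge1}s_n\sin n\theta_k$. Then $|\zeta_k|\lesssim\delta v_k$ and $|\zeta_j-\zeta_k|\lesssim\delta|j-k|/N$. Write $Z=Z_\flat+Z_\sharp$, where $Z_\flat\varphi_k=\zeta_k\psi_k$.

We have $\sum_{y\in\mathbb Z}s_{y-x}\varphi_k(y)=\zeta_k\psi_k(x)$. The terms with $y\notin[1,N]$ contribute $O(\delta v_kN^{-1/2}e^{-\alpha d(x)})$. Thus $|Z_\sharp\varphi_k|\lesssim\delta v_kN^{-1/2}$, and
$$\|v^{-1}Z_\sharp^T\|_{HS}\lesssim\delta.\tag{4.2}$$

**Step 2: correcting for the mean Hessian.** Let $\Theta=Z_\flat^TJ+JZ_\flat$. In this step, matrix entries are taken in the basis $(\varphi_k)$. Put
$$\hat\alpha_n=\frac1{N+1}\sum_x\mathbb EU_x''(g_x^q)\sin\theta_nx,\qquad\hat\beta_n=\frac1{N+1}\sum_x\mathbb EV_x''(g^q_{x+1}-g_x^q)\sin\theta_n(x+\tfrac12),$$
and $m_n=|\hat\alpha_n|+4|\hat\beta_n|$. Parseval's identity gives $\sum_{|n|\le2N}m_n^2\lesssim\varepsilon^2$. The product formulas for sine and cosine give
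$$\psi_j\cdot J\varphi_k=\hat\alpha_{j+k}+\hat\alpha_{k-j}+4\sin\tfrac{\theta_j}2\sin\tfrac{\theta_k}2\,(\hat\beta_{k-j}-\hat\beta_{j+k}).$$
The terms indexed by $j+k$ are symmetric in $j,k$, and the others are antisymmetric. Since $\Theta_{jk}=\zeta_j\psi_j\cdot J\varphi_k+\zeta_k\psi_k\cdot J\varphi_j$, we get
$$|\Theta_{jk}|\lesssim\delta\Big((v_j+v_k)m_{j+k}+\frac{|j-k|}Nm_{j-k}\Big).$$
In particular, the diagonal part $\Theta_d$ satisfies $\|v^{-1}\Theta_d\|_{HS}\lesssim\delta\varepsilon$.

Define an antisymmetric matrix $Z_1$ by $(Z_1)_{jk}=\Theta_{jk}/(\omega_k^2-\omega_j^2)$ for $j\ne k$. Then $[Z_1,B]=\Theta-\Theta_d$. By (2.1),
$$|(Z_1)_{jk}|\lesssim\delta\Big(\frac{Nm_{j+k}}{|j-k|}+\frac{m_{j-k}}{v_j+v_k}\Big).$$
Consequently,
$$\|Z_1\|_{HS}\lesssim\delta\varepsilon N,\qquad\|e^TZ_1\|_{HS}\lesssim\delta\varepsilon\sqrt NL.\tag{4.3}$$
The first bound uses $\sum_kv_k^{-2}\lesssim N^2$. For the second, $|e^T\varphi_j|\lesssim v_j/\sqrt N$ gives
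$$|e^TZ_1\varphi_k|\lesssim\delta\sqrt N\sum_{j\ne k}\frac{m_{j+k}}{|j-k|}+\delta\varepsilon,$$
and Young's convolution inequality applies.

Let $R_0=Z_1J-\frac12\Theta_d-Z_\sharp^TJ$. Since $\varepsilon N^2\le1$,
$$[Z,J]+[Z_1,B+J]=R_0+R_0^T,\qquad\|v^{-1}R_0\|_{HS}\lesssim\delta\varepsilon.\tag{4.4}$$

**Step 3: the diffusion.** Let $A_1$ be $A$ with $B$ replaced by $B+J$, so that $b(z)=A_1z-(0,\xi(q))$. Set
$$G_1=\begin{pmatrix}0&Z_1\\Z_1^T&0\end{pmatrix},\qquad R_1=\begin{pmatrix}0&-YJ\\0&R_0\end{pmatrix},$$
$$\hat\Sigma=T\operatorname{diag}\big((B+J)^{-1},I\big)+G+G_1,\qquad\mathcal M=A_1\hat\Sigma-R_1+\gamma EE^TG_1.$$
Step 1 and (4.4) give
$$A_1\hat\Sigma+\hat\Sigma A_1^T+\sigma\sigma^T=R_1+R_1^T-\gamma(EE^TG_1+G_1EE^T).$$
Equivalently, $\mathcal M+\mathcal M^T=-\sigma\sigma^T$. Define
$$\Psi(z)=\tfrac12z\cdot\hat\Sigma^{-1}z+T^{-1}\big(\Phi(q)-\tfrac12q\cdot Jq\big),\qquad\tilde b=\mathcal M\nabla\Psi.$$
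Since $\|\hat\Sigma-\Sigma\|_{HS}\lesssim\varepsilon N$, we have $\nabla^2\Psi\asymp I$. By (E1),
$$W_2^2(\rho_0,\rho)\lesssim\mathbb E|\nabla\Psi(g)-\Sigma^{-1}g|^2\lesssim\varepsilon^2N^2.$$
The generator of the new diffusion is $f\mapsto-e^\Psi\operatorname{div}(e^{-\Psi}\mathcal M^T\nabla f)$, and its drift is globally Lipschitz. Hence $\rho$ is invariant.

Finally, using $X=BY+\Gamma Z^T$,
$$b-\tilde b=(R_1-\gamma EE^TG_1)\hat\Sigma^{-1}z-T^{-1}\big((Z+Z_1)^T\xi,\ -(X+JY)\xi\big).$$
Take $R=-\gamma E^TG_1\hat\Sigma^{-1}$ and $u=-T^{-1}(Z_\flat^T\xi,0)$, so that $c_k=-\zeta_k/T$. The remainder has the form $u_1=R_1\hat\Sigma^{-1}z+R_2\xi$. By (4.1)–(4.4),
$$\|v^{-1}R_1\|_{HS}\lesssim\delta\varepsilon,\qquad\|v^{-1}R_2\|_{HS}\lesssim\delta.$$
The stated bounds follow from the properties of $\xi$ in §2. ∎

## 5. Averaging

The term $v^{-1}u(g_t)$ can have size $\delta\varepsilon\sqrt N$, which is too large to treat as a forcing in Lemma 4. We use its oscillation in time.

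**Proposition 6.** *Let $\dot\chi=(A_0-1/N)\chi+u(g_t)$ and $\chi_0=0$. For every $t\ge0$,*
$$\mathbb E|v^{-1}\chi_t|^2\lesssim\mathfrak dN^{-2},\qquad\mathbb E\int_0^t|E^T\chi|^2\lesssim\mathfrak dN^{-3}t.$$

*Proof.* Let $M=2N+2$ and
$$K(x,t)=\frac1M\sum_{k\in\mathbb Z/M}e^{i\theta_kx}\cos\omega_kt.$$
Let $\pi_0$ be the probability density proportional to $[(|s|+N^{-4})(1+|s|)]^{-1}$. The normalising integral has order $L$. Let $r(t)$ be its characteristic function. Throughout the proof, $1/N\le\lambda\le2$.

**Step 1: covariance domination.** Let $\mathsf g_x$ denote either the field $g_x^q$ or the field $g^q_{x+1}-g^q_x$. Its variances have order one. We claim that its covariance $\mathcal C$ satisfies
$$\mathcal C(x,t;y,t')\preceq CL^2\,r(t-t')K(x-y,t-t')\tag{5.1}$$
in the order of positive semidefinite kernels.

Fix a real $\omega\notin\{\pm\omega_k\}$. Let
$$q=(B-\omega^2+i\omega\Gamma)^{-1}(e_1\pm e_N),\qquad\hat q_k=\varphi_k\cdot q,\qquad D_k=|\omega_k^2-\omega^2|.$$
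By reflection symmetry, $\hat q_k$ vanishes for one parity of $k$. For the other parity,
$$(\omega_k^2-\omega^2)\hat q_k=2\varphi_k(1)F,\qquad F=1-i\omega\gamma q_1.$$
Thus $q_1$ is a real multiple of $F$. It follows that $|F|\le1$, $|\omega q_1|\lesssim1$ and $D_k|\hat q_k|\le2\varphi_k(1)$.

Let $k_0$ minimise $D_k$. For $k\ne k_0$, (2.1) gives $D_k\gtrsim v_k|k-k_0|/N$, so $\sum_{k\ne k_0}\varphi_k(1)|\hat q_k|\lesssim L$. The term $k=k_0$ is also $O(L)$. Indeed, if $\omega^2\le a/2$ then $D_{k_0}\ge a/2$. Otherwise $\sum_k\varphi_k(1)\hat q_k=q_1=O(1)$.

Since $\varphi_k(1)\gtrsim N^{-3/2}$, we conclude that
$$\sum_k(D_k+N^{-4})|\hat q_k|^2\lesssim L+L^2/N\lesssim L.$$
The spectral density matrix of $g^q$ is bounded by a constant times the sum of $qq^*$ over the two signs. By Cauchy–Schwarz it is therefore at most
$$CL\sum_k\frac{\varphi_k\varphi_k^T}{D_k+N^{-4}}\ \preceq\ CL^2\sum_k\big(\pi_0(\omega-\omega_k)+\pi_0(\omega+\omega_k)\big)\varphi_k\varphi_k^T.$$
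Finally, $\varphi_k(x)\varphi_k(y)\preceq\frac2{N+1}\cos\theta_k(x-y)$. The same holds, with a factor $4$, for the discrete gradient of $\varphi_k$. This proves (5.1).

**Step 2: resonance estimates.** We claim that, uniformly in $j$,
$$\Big|\sum_{x\in\mathbb Z/M}e^{-i\theta_jx}\int_{\mathbb R}e^{-\lambda|t|}r^2K^3\,dt\Big|\lesssim L,\qquad\sum_{x\in\mathbb Z/M}\int_{\mathbb R}e^{-\lambda|t|}K^4\,dt\lesssim L^5.\tag{5.2}$$
With $\omega_*^4=a(a+4c)$, the dispersion relation satisfies
$$4\omega'^2=2a+4c-\omega^2-\frac{\omega_*^4}{\omega^2},\qquad\omega''=\frac{\omega_*^4-\omega^4}{4\omega^3}.\tag{5.3}$$

*The cubic estimate.* The function $e^{-\lambda|t|}r(t)^2$ is the characteristic function of a convolution of three probability densities. Each is $O(1/|s|)$, and one is $O(N)$. Its Fourier transform is therefore $O((|s|+1/N)^{-1})$.

Expand $K^3$. The first expression in (5.2) is bounded by a constant times the average of $(|\Omega|+1/N)^{-1}$ over signs and over $k_1+k_2+k_3=j$, where $\Omega=\pm\omega_{k_1}\pm\omega_{k_2}\pm\omega_{k_3}$. Since $\omega$ is Lipschitz, this average is comparable to the corresponding integral. When the three signs agree, $|\Omega|\ge3\sqrt a$. It remains to prove, uniformly in $\beta$, that
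$$\operatorname{Leb}\{(\vartheta_1,\vartheta_2):|\Omega|\le s\}\lesssim s,\qquad\Omega=\omega(\vartheta_1)+\omega(\vartheta_2)-\omega(\vartheta_3),\quad\vartheta_3=\vartheta_1+\vartheta_2+\beta.\tag{5.4}$$

Suppose $\Omega=0$ and $\nabla\Omega=0$. For $i=1,2$ we then have $\omega(\vartheta_i)<\omega(\vartheta_3)$ and $\omega'(\vartheta_i)=\omega'(\vartheta_3)$. By (5.3), $\omega(\vartheta_i)\omega(\vartheta_3)=\omega_*^2$, and hence $\omega''(\vartheta_i)>0>\omega''(\vartheta_3)$. The Hessian of $\Omega$ is therefore positive definite there.

By compactness in $(\vartheta_1,\vartheta_2,\beta)$, it suffices to prove (5.4) on discs where $|\Omega|$ is bounded below, or one partial derivative is bounded away from zero, or $\Omega$ is uniformly convex. The first two cases are immediate. In the third, use polar coordinates with radius $\varrho$ about the minimiser on the closed disc. Along each ray $\partial_\varrho\Omega\gtrsim\varrho$, so $\int_{|\Omega|\le s}\varrho\,d\varrho\lesssim s$. This proves (5.4).

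*The quartic estimate.* The second expression in (5.2) is an average of $2\lambda/(\lambda^2+\Omega^2)$, now with four frequencies. Again it is comparable to the corresponding integral, which equals
$$\int_{\mathbb R} e^{-\lambda|t|}\|K_\infty(\cdot,t)\|_{\ell^4(\mathbb Z)}^4dt,\qquad K_\infty(x,t)=\frac1{2\pi}\int_{-\pi}^{\pi} e^{i\theta x}\cos(\omega(\theta)t)\,d\theta.$$
We use a standard dispersive argument; compare [13]. By (5.3), $\omega''$ has exactly two zeros on the circle, both simple. For $|t|\ge2$, split the circle dyadically into $O(\log|t|)$ intervals. Each interval, of length $l$, satisfies either $l\lesssim|t|^{-1/3}$ or $|\omega''|\gtrsim l$.

The corresponding piece of $K_\infty$ has supremum $O((|t|l)^{-1/2})$. This is trivial in the first case and is van der Corput's lemma in the second. Its squared $\ell^2$ norm is $O(l)$, so its $\ell^4$ norm is $O(|t|^{-1/4})$. Thus
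$$\|K_\infty(\cdot,t)\|_4^4\lesssim\frac{\log^4(2+|t|)}{1+|t|},$$
which completes the proof of (5.2).

**Step 3: Hermite expansion.** Let $\Xi_x(t)=f_x(\mathsf g_x(t))$ have variance $O(\varepsilon^2)$ and no Hermite components of order $0$ or $1$. We claim that
$$\sum_{k\in\mathbb Z/M}\mathbb E\Big|M^{-1/2}\sum_x\int_0^\infty e^{i\theta_kx+(i\omega_k-\lambda)s}\,\Xi_x(-s)\,ds\Big|^2\lesssim\frac{\varepsilon^2NL^{13}}\lambda.\tag{5.5}$$
By the Schur product theorem, (5.1) remains true when both kernels are raised pointwise to a positive integer power.

For $n=2,3$, the component of order $n$ has covariance $l_xl_y\,\mathcal C^n$ with $|l_x|\lesssim\varepsilon$. Sum over $k$ and use evenness in time. The contribution of this component to (5.5) is at most
$$\frac{CL^{2n}}\lambda\sum_{x,y}l_xl_y\int_{\mathbb R}e^{-\lambda|t|}r(t)^nK(x-y,t)^{n+1}dt.$$
By Parseval's identity on $\mathbb Z/M$ and (5.2), this is $O(\varepsilon^2NL^{11}/\lambda)$.

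The sum of the components of order at least $4$ has covariance bounded in absolute value by $C\varepsilon^2\mathcal C^4$. Its contribution is at most
$$C\varepsilon^2\sum_{x,y}\int_0^\infty\!\!\int_0^\infty e^{-\lambda(s+s')}\mathcal C(x,-s;y,-s')^4\,ds\,ds'\lesssim\frac{\varepsilon^2NL^8L^5}\lambda.$$
This proves (5.5).

**Step 4: conclusion.** Let $\dot\chi^\lambda=(A_0-\lambda)\chi^\lambda+u(g_t)$ and $\chi_0^\lambda=0$. On mode $k$, the entries of $e^{tA_0}$ are bounded linear combinations of $e^{\pm i\omega_kt}$. After summation by parts in the bond terms, $\psi_k\cdot\xi(g^q)$ is a bounded linear combination of sums $M^{-1/2}\sum_xe^{\pm i\theta_kx}\Xi_x$.

Write $\int_0^t=\int_{-\infty}^t-\int_{-\infty}^0$ in Duhamel's formula. Stationarity, (5.5) and $|c_k|\lesssim\delta v_k$ give
$$\mathbb E|v^{-1}\chi^\lambda_t|^2\lesssim\delta^2\varepsilon^2NL^{13}/\lambda.\tag{5.6}$$
The choice $\lambda=1/N$ proves the first assertion.

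For $\lambda\le1$, the difference $y=\chi^\lambda-\chi^{2\lambda}$ solves $\dot y=(A_0-\lambda)y+\lambda\chi^{2\lambda}$. Lemma 3 and (5.6) give
$$\mathbb E\int_0^t|E^Ty|^2\lesssim t\,\delta^2\varepsilon^2NL^{13}.$$
For $\lambda\in[1,2]$, the same bound holds for $\chi^\lambda$ itself by (5.6). Telescoping over the $O(L)$ values $\lambda=2^j/N$ costs a factor $L^2$ and proves the second assertion. ∎

## 6. Contraction up to a small error

For a law $\nu$ with finite second moment, define
$$\mathcal F(\nu)=\inf\big\{\mathbb EQ(z-\tilde z)+\operatorname{Ent}(\operatorname{Law}\tilde z\,|\,\rho)\big\},$$
where the infimum is over random pairs $(z,\tilde z)$ with $z\sim\nu$. We call the expression in braces the *cost* of the pair. Since $|w|^2\lesssim Q(w)\lesssim N|w|^2$, (E1) gives
$$W_2^2(\nu,\rho)\lesssim\mathcal F(\nu)\lesssim NW_2^2(\nu,\rho).\tag{6.1}$$

**Proposition 7.** *For every $t\in\tau\mathbb N$,*
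$$\mathcal F(\nu P_t)\le e^{-\kappa t/N^3}\mathcal F(\nu)+C\mathfrak d.$$

*Proof.* Take a pair $(z_0,\tilde z_0)$ with $z_0\sim\nu$ and finite cost $f$. Couple $g_0\sim\rho_0$ optimally with $z_0$. Drive $z$ and $g$ by the same Brownian motion $W$, independent of these initial variables.

We have $\mathbb E|\mathsf n(g)|^2\lesssim\varepsilon^2N$ and $\varepsilon\tau\le1$. Duhamel's formula and Grönwall's lemma give, for $t\le\tau$,
$$\mathbb E|z_t-g_t|^2\lesssim W_2^2(\nu,\rho_0)+\varepsilon^2N\tau^2\lesssim1+f.\tag{6.2}$$

**Coupling with the reference diffusion.** Let $\chi$ be as in Proposition 6. Define $\tilde z$ by the globally Lipschitz system
$$d\tilde z=\tilde b(\tilde z)dt+\sigma(dW-h\,dt),\qquad w=z-\tilde z-\chi,$$
$$\sigma h=\sigma\mathcal Kw+\gamma EE^T\chi-ER\tilde z.$$
By Proposition 5, $\dot w=Aw+\sigma\mathcal Kw+F$, where
$$F=\chi/N+\mathsf n(z)-\mathsf n(\tilde z)+(u+u_1)(\tilde z)-u(g).$$
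Let $F_0$ be this expression with $\tilde z$ replaced by $z-\chi$. Then $|F-F_0|\lesssim\varepsilon|w|$, so Lemma 4 applies. Since $N\varepsilon\le1/N$,
$$|v^{-1}F_0|\lesssim|v^{-1}\chi|/N+\delta\varepsilon|z-g|+|v^{-1}u_1(g)|.$$
Propositions 5 and 6, together with (6.2), now give
$$N\,\mathbb E|v^{-1}F_0|^2\lesssim\mathfrak dN^{-3}(1+f),\qquad\mathbb E|R\tilde z|^2\lesssim\mathfrak dN^{-3}\big(1+f+\mathbb E|w|^2\big).$$
For the second bound, write $\tilde z=g+(z-g)-\chi-w$ and use $\mathbb E|Rg|^2\lesssim\|R\|_{HS}^2$.

Also $\frac12|h|^2\le|\mathcal Kw|^2+C|E^T\chi|^2+C|R\tilde z|^2$. Add (E2), with $\beta=\rho$, to the expectation of (3.1). The terms in $|\mathcal Kw|^2$ cancel, and the term in $|w|^2$ is absorbed because $\mathfrak d$ is small. With $\mathcal E=\operatorname{Ent}(\operatorname{Law}\tilde z_\tau|\rho)$, we obtain
$$\mathcal E+(1+\eta)\mathbb EQ(w_\tau)\le f+C\mathfrak dN^{-3/2}(1+f).\tag{6.3}$$

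**Trading entropy for distance.** Move $\tilde z_\tau$ a fraction $s$ of the way along the optimal transport from its law to $\rho$, and call the result $z'$. By (E1),
$$\operatorname{Ent}(\operatorname{Law}z'|\rho)\le(1-s)\mathcal E,\qquad\mathbb E|z'-\tilde z_\tau|^2\lesssim s^2\mathcal E.$$
We have $z_\tau-z'=w_\tau+\chi_\tau+(\tilde z_\tau-z')$ and $Q(\chi)\lesssim|v^{-1}\chi|^2$. Hence
$$\mathcal F(\nu P_\tau)\le(1-s)\mathcal E+(1+\tfrac\eta2)\mathbb EQ(w_\tau)+\frac C\eta\big(\mathfrak dN^{-2}+Ns^2\mathcal E\big).$$
Choose $s=\kappa\eta/N\asymp N^{-3/2}$ with $\kappa$ small. The right side is then at most
$$(1-\tfrac s2)\big[\mathcal E+(1+\eta)\mathbb EQ(w_\tau)\big]+C\mathfrak ds.$$
For small $\mathfrak d$, (6.3) bounds this by $(1-s/4)f+C\mathfrak ds$. Let $f\downarrow\mathcal F(\nu)$ and iterate. Since $s/\tau\asymp N^{-3}$, the proposition follows. ∎

## 7. Proof of Theorem 1

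If $T_L=T_R$, then $\rho$ is invariant for (1.1) and $\mathfrak d=0$. The last assertion of Theorem 1 follows from Proposition 7, (6.1) and (2.2). For general temperatures we must remove the error $C\mathfrak d$.

Let $t_*=\lceil1/\eta\rceil\tau\asymp N^2$ and $P=P_{t_*}$. Proposition 7 gives
$$\mathcal F(\nu P^n)\le e^{-\kappa n/N}\mathcal F(\nu)+C\mathfrak d.\tag{7.1}$$
Fix a $1$-Lipschitz function $f$ and a number $0<\lambda_0\le1/10$. Define
$$f_n=P^nf,\qquad a_n=\sup_\nu\frac{|\nu f_n-\rho f_n|}{\sqrt{1+\mathcal F(\nu)}},\qquad\mathcal A_n=1+\max_{j\le n}e^{\lambda_0j}a_j.$$
By (6.1) and (7.1), $a_n\lesssim1$. The constants in Steps 1 and 2 do not depend on $\lambda_0$.

**Step 1.** For any laws $\alpha,\beta$ with finite second moments,
$$|\alpha f_n-\beta f_n|\lesssim a_n\operatorname{Ent}(\alpha|\beta)^{1/4}\big(1+\mathcal F(\alpha)+\mathcal F(\beta)\big)^{1/2}.\tag{7.2}$$

To see this, let $m>0$ be their total variation distance. Write $\alpha-\beta=m(\alpha'-\beta')$ with probability measures $\alpha'\le\alpha/m$ and $\beta'\le\beta/m$.

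Reweight an admissible pair for $\alpha$ by $(d\alpha'/d\alpha)(z)$. The expectation of $Q$ grows by a factor at most $1/m$. The density $r$ of $\tilde z$ with respect to $\rho$ becomes a density $r'\le r/m$, and
$$\int r'\log r'\,d\rho\le\log\frac1m+\frac1m\int r\log^+r\,d\rho.$$
Thus $1+\mathcal F(\alpha')\le(2+\mathcal F(\alpha))/m$, and likewise for $\beta'$. The definition of $a_n$ gives (7.2) with $\sqrt m$ in place of $\operatorname{Ent}(\alpha|\beta)^{1/4}$. Pinsker's inequality finishes the step.

**Step 2.** For every law $\beta$ with finite second moment,
$$|\beta f_n-\rho f_n|\lesssim\mathcal A_ne^{-\lambda_0n}\big(\mathcal F(\beta)^{1/4}+\mathcal F(\beta)^{1/2}\big).\tag{7.3}$$

Put $\phi=\mathcal F(\beta)$. For $\phi\ge1$, (7.3) follows from the definition of $a_n$. For $\phi=0$ we have $\beta=\rho$. Otherwise choose a pair $(z_0,\tilde z_0)$ with $z_0\sim\beta$ and cost at most $2\phi$. Let $z$ solve (1.1), and let
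$$d\tilde z=b(\tilde z)dt+\sigma(dW-\mathcal Kw\,dt),\qquad w=z-\tilde z.$$
Write $\tilde\beta_j=\operatorname{Law}\tilde z_{jt_*}$. Lemma 4 with $F_0=0$, followed by (E2), gives
$$\mathbb EQ(w_{jt_*})\le2^{1-j}\phi,\qquad\operatorname{Ent}(\tilde\beta_{j+1}|\tilde\beta_jP)\le2^{-j}\phi.$$
Gluing couplings and using (7.1),
$$\mathcal F(\tilde\beta_j)\le2\mathcal F(\beta P^j)+2\mathbb EQ(w_{jt_*})\lesssim1.$$
Hence also $\mathcal F(\tilde\beta_jP)\lesssim1$. Now telescope:
$$\beta f_n-\rho f_n=(\beta P^n-\tilde\beta_n)f+\sum_{j<n}(\tilde\beta_{j+1}-\tilde\beta_jP)f_{n-j-1}+(\tilde\beta_0-\rho)f_n.$$
The first term is $O(2^{-n/2}\phi^{1/2})$. By (7.2), the others sum in absolute value to at most
$$C\phi^{1/4}\Big(a_n+\sum_{j<n}2^{-j/4}a_{n-j-1}\Big).$$
Since $e^{1/10}<2^{1/4}$, this proves (7.3).

**Step 3: exponential decay.** Let $n_0=C_1N$ with $C_1$ a large integer, and take $\lambda_0=1/(10n_0)$. By (7.1),
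$$\mathcal F(\nu P^{n_0})\le\vartheta\,(1+\mathcal F(\nu)),\qquad\vartheta=e^{-\kappa C_1}+C\mathfrak d.$$
We may assume $\vartheta\le1$. Applying (7.3) to $\nu P^{n_0}$ and to $\rho P^{n_0}$ gives
$$e^{\lambda_0(n+n_0)}a_{n+n_0}\le C\vartheta^{1/4}\mathcal A_n,$$
with $C$ independent of $C_1$. Choose $C_1$ large and $\kappa_*$ small so that $C\vartheta^{1/4}\le1/2$. Then $\mathcal A_n\le C+\mathcal A_n/2$ for every $n$, so $\mathcal A_n\lesssim1$. By Kantorovich duality,
$$W_1(\nu P^n,\rho P^n)\lesssim e^{-\lambda_0n}\sqrt{1+\mathcal F(\nu)}.\tag{7.4}$$

Taking $\nu=\rho P$ shows that $\rho P^n$ converges in $W_1$ to a $P$-invariant law $\mu$. By (6.1), (7.1) and lower semicontinuity, $W_2(\mu,\rho)\lesssim1$.

Each $\mu P_t$ is $P$-invariant and has finite second moment, so it equals $\mu$ by (7.4). Also $\delta_zP^n\to\mu$ for every Dirac mass $\delta_z$. This gives uniqueness among all invariant probability measures.

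Taking $\nu=\rho P^m$ in (7.4) and letting $m\to\infty$ gives $W_1(\rho P^n,\mu)\lesssim e^{-\lambda_0n}$. Use (2.2) for intermediate times, noting that $\varepsilon t_*\lesssim1$. We obtain
$$W_1(\nu P_t,\mu)\lesssim e^{-\kappa t/N^3}\sqrt{1+\mathcal F(\nu)}.\tag{7.5}$$
With (6.1), this proves (1.3).

**Step 4: the $W_2$ bound.** The centering in §2 gives $|\nabla\Phi(0)|\lesssim\varepsilon\sqrt N\le1$. Hence $\hat H=H-\min H+1\asymp1+|z|^2$. The generator $\mathcal L$ of (1.1) satisfies $\mathcal L\hat H\le C$ and $\mathcal L\hat H^2\le C\hat H$. Therefore
$$\mathbb E_z|z_t|^4\lesssim(1+|z|^2+t)^2.$$

Put $m(z)=\sqrt N+|z|$. Let $D$ be the difference of a $W_1$-optimal coupling of $\delta_zP_t$ and $\delta_zP_{t+N^3}$. By (7.5) and the moment bound,
$$\|D\|_{L^1}\lesssim\sqrt N\,m(z)e^{-\kappa t/N^3},\qquad\|D\|_{L^4}\lesssim N\,m(z)(1+t/N^3)^{1/2}.$$
Use $\|D\|_{L^2}\le\|D\|_{L^1}^{1/3}\|D\|_{L^4}^{2/3}$ and sum over the times $t+jN^3$, $j\ge0$. After decreasing $\kappa$,
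$$W_2(\delta_zP_t,\mu)\lesssim N^{5/6}m(z)e^{-\kappa t/N^3}.$$
Finally, $W_2^2$ is convex and $\|m\|_{L^2(\nu)}\lesssim\sqrt N+W_2(\nu,\mu)$. This proves (1.4). ∎

## 8. Proof of Theorem 2

We construct a site-independent potential whose linearisation at the rest position has a well of depth $\varepsilon$ on the middle third of the chain.

**Step 1: the potential.** For $s\ge0$, consider the equations
$$(Bq)_x=1+\varepsilon(q_x-s)_+.$$
They characterise the minimiser of a uniformly convex function. The solution is therefore unique, reflection-symmetric and continuous in $s$.

Rewrite the equations as $c(q_{x+1}-2q_x+q_{x-1})=G_s(q_x)$, where $G_s(y)=ay-1-\varepsilon(y-s)_+$. The function $G_s$ is strictly increasing, with a zero $\bar y\in(0,2/a]$. If $\max_xq_x\ge\bar y$, the equation fails at the leftmost maximiser. Hence $q_x<\bar y$ for all $x$. It follows that $q$ is strictly concave, positive, and strictly increasing up to the middle of the chain.

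Let $m=\lfloor N/3\rfloor$. By the intermediate value theorem, we can choose $s$ with $s=(q_m+q_{m+1})/2$. Call the corresponding solution $q^*$. Then $q_x^*>s$ exactly when $m<x\le N-m$, and no $q^*_x$ equals $s$.

Let $U'$ be a mollification of $y\mapsto-1-\varepsilon(y-s)_+$ by an even kernel of sufficiently small support. Then $|U''|\le\varepsilon$, $q^*$ is the rest position, and the Hessian of the total potential near $q^*$ is
$$B'=B-\varepsilon\mathbf 1_{(m,N-m]}.$$
Let $A'$ be $A$ with $B$ replaced by $B'$.

**Step 2: reduction to the linear chain.** For $r>0$, the potential $U^{(r)}(y)=r^2U(y/r)$ lies in the same class and has rest state $z_r=(rq^*,0)$. Let $\mu_r$ be its invariant law, and let $d_r=W_2(\delta_{z_r},\mu_r)$.

Choose $t_1$ with $Ke^{-\lambda t_1}\le1/2$. The hypothesis gives
$$d_r\le W_2(\delta_{z_r},\delta_{z_r}P_{t_1})+\tfrac12(1+d_r).$$
The drifts vanish at $z_r$ and are uniformly Lipschitz, so $\bar d=\sup_rd_r<\infty$. Thus, for every $y\in\mathbb R^{2N}$,
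$$W_2(\delta_{z_r+y}P_t,\delta_{z_r}P_t)\le Ke^{-\lambda t}(2+2\bar d+|y|).$$
As $r\to\infty$, the processes centered at $z_r$ converge in $L^2$ at each fixed time to the linear process with drift matrix $A'$. Compare means, and then let $|y|\to\infty$ along rays. This gives
$$\|e^{tA'}\|\le Ke^{-\lambda t}.\tag{8.1}$$

**Step 3: a slow mode.** Let $\varphi$ be the normalised ground state of $B'$, with eigenvalue $\varpi^2\ge a/2$. It is reflection-symmetric. Testing with a sine supported in the well gives $\varpi^2\le a-\varepsilon+O(N^{-2})$. For $C$ large in the hypothesis, $\varpi^2\le a-\varepsilon/2$.

Define $\varkappa\gtrsim\sqrt\varepsilon$ by $2c(\cosh\varkappa-1)=a-\varpi^2$. For $x\le m+1$,
$$\frac{\varphi(x)}{\varphi(1)}=\frac{\sinh\varkappa x}{\sinh\varkappa}=\sum_{j=0}^{x-1}e^{\varkappa(x-1-2j)}\ge\frac x4e^{\varkappa(x-1)/2}.$$
Summing squares gives $\varphi(1)^2\lesssim N^{-3}e^{-\kappa N\sqrt\varepsilon}$.

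The undamped solution $y_t=(\varpi^{-1}\varphi\cos\varpi t,\,-\varphi\sin\varpi t)$ has $\|y_t\|_{B'}=1$. The difference $w_t=e^{tA'}y_0-y_t$ satisfies
$$\tfrac d{dt}\|w\|_{B'}^2=-2\gamma|E^Tw|^2-2\gamma E^Tw\cdot E^Ty\le\tfrac\gamma2|E^Ty|^2\le\gamma\varphi(1)^2.$$
At $t=1/(4\gamma\varphi(1)^2)$ we therefore have $\|e^{tA'}y_0\|_{B'}\ge1/2$. By (8.1),
$$\lambda\lesssim\varphi(1)^2\log(2K)\lesssim N^{-3}e^{-\kappa N\sqrt\varepsilon}\log(2K).\qquad∎$$
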